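# Functional central limit theorems for untruncated persistent Betti numbers of sliced spatial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodness-of-fit tests that use a whole persistence diagram rest on a functional central limit theorem for persistent Betti numbers. In windows growing in two or more directions, such theorems have required a bound on the size of the features, or parameters away from the percolation threshold. We remove these restrictions in degrees $0$ and $m-1$ for stabilizing point clouds in $\mathbb R^m$, and hence for the entire persistent homology of planar slices. The convergence is uniform over all birth and death times. It needs no regularity of the law of the points, so it covers the exact centroids of Poisson–Voronoi sections. In every remaining degree, we construct a point process with independent cells for which the functional limit theorem fails.

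## 1. Introduction

Topological data analysis summarizes a point cloud by the radii at which clusters and holes of a growing union of balls appear and disappear. To turn this summary into a statistical test, one needs its fluctuations in large windows. Since the relevant radii are rarely known in advance, a limit theorem for the whole process is the most useful form.

Cipriani, Hirsch and Vittorietti [4] develop such tests for 2D slices of 3D materials. Their functional central limit theorem (CLT) counts only *$M$-bounded* features, that is, features whose spatial size is below a fixed constant. It also assumes bounded factorial moment densities, which they verify for Voronoi centroids after adding noise. They name higher-dimensional slices as a direction for further research.

The size restriction reflects a general obstacle. At finitely many fixed radii, untruncated persistent Betti numbers of Poisson input are asymptotically normal [22, 9, 14, 19]. On the process level, however, percolation must be controlled. The available results truncate the features [3, 10], or work in cylinders [13], at small radii [17], or at levels away from criticality [11]. The recent CLT for germ-grain models in [8] also uses $M$-bounded features. The Euler characteristic, being local, needs no such restriction [15]. To our knowledge, an unrestricted functional CLT for persistent Betti numbers was not known even for the planar Poisson process.

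We determine the degrees in which stabilization suffices for such a theorem. For slices of dimension $m$, **it holds for all stabilizing rules if and only if the degree is $0$ or $m-1$.** In these degrees, we dispense with $M$-boundedness, the moment-density condition and the upper bound on the radii.

The positive result rests on a concentration bound for the number of large components, valid at every radius. Its square-root gain goes back to Aizenman, Kesten and Newman [1]. We obtain it from the relative entropy of an exploration, a device used by Dewan and Muirhead [5], here applied to an exponential tilt by the component count. For the negative result, we encode a random linear system by linking numbers and show that its rank has a first-order phase transition. The system resembles the random stabilizer networks of [16]. The proof adapts the Peierls argument of Ding and Zhuang [6] and the coarse graining of Fisher, Fröhlich and Spencer [7], with linear duality in place of the spin flip.

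Section 2 introduces the model and states the results. Section 3 verifies the assumptions in examples, and Section 4 describes what remains open. The proofs are in the supplementary material.

## 2. Methodology and main results

We first describe the point clouds and the statistics, and then state the stabilization condition and the limit theorems.

### 2.1. Model

Let $m\ge2$ be the dimension of the slices and $\Xi$ a finite set of heights. For a *site* $z\in\mathbb Z^m$ and real $n\ge1$, put $Q(z):=z+[-\frac12,\frac12)^m$ and $Q_n:=[-\frac n2,\frac n2)^m$. Distances from sites are measured in the maximum norm. All other distances are Euclidean.

The input is an iid family $\omega=(\omega_z)_{z\in\mathbb Z^m}$. A *rule* assigns to every site $z$ and height $h\in\Xi$ a finite set $X_z(h)\subset\mathbb R^m$, and to each point of this set an *anchor* in $Q(z)$. The rule is measurable and commutes with lattice shifts. The observed cloud $\mathcal X_n(h)$ consists of all points whose anchor lies in $Q_n$.

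### 2.2. Method: persistence diagrams

For finite $\varphi\subset\mathbb R^m$, let $U_r$ be the union of the closed balls of radius $r$ centered at $\varphi$. Let $\{(B_i,D_i)\}_i$ be the persistence diagram of $(U_r)_{r\ge0}$ in degree $q$, with coefficients in $\mathbb F_2$. No feature is discarded. For $t=(b,d)\in[0,\infty)^2$, the *persistent Betti number* is
$$\beta_q(t):=\#\{i: B_i\le b,\ D_i>d\}.$$
If $b\le d$, this is the rank of $H_q(U_b)\to H_q(U_d)$. We write $\beta^h_{q,n}$ when $\varphi=\mathcal X_n(h)$, and $\bar Y:=Y-\mathbb EY$ for any random variable $Y$.

### 2.3. Test statistics

We have two cross-sectional statistics in mind. The first is the Kolmogorov–Smirnov statistic $\sup_t|\sum_{h}\bar\beta^h_{q,n}(t)|$. The second is the *total persistence* $\mathsf{TP}_{q,n}$, the sum of all finite life times $D_i-B_i$ in degree $q$, averaged over the slices.

### 2.4. Stabilization conditions

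**Definition 2.1.** A rule is *stabilizing* if there are shift-covariant random integers $R_z\ge1$, with finite moments of all orders, such that:

- **(R1)** each $X_z(h)$ has at most $R_z$ points, all within distance $R_z$ of $z$;
- **(R2)** for every $\ell\ge1$, the event $\{R_z\le\ell\}$ is determined by the $\omega_y$ with $y$ within distance $\ell$ of $z$, and on this event so are the sets $X_z(h)$ and their anchors.

The points need not have densities or be in general position.

### 2.5. Asymptotic normality

**Theorem 2.2 (Asymptotic normality; functional level).** *For a stabilizing rule, the processes*
$$n^{-m/2}\,\bar\beta^h_{q,n},\qquad q\in\{0,m-1\},\ h\in\Xi,$$
*converge jointly in distribution, with respect to the supremum norm on $[0,\infty)^2$, to a tight centered Gaussian process.*

Weak convergence is understood as in [21]. It implies convergence in the Skorokhod topology on every square $[0,\tau]^2$, and convergence of the normalized Kolmogorov–Smirnov statistic. For $m=2$, all degrees are covered.

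**Corollary 2.3 (Total persistence).** *For a stabilizing rule and $q\in\{0,m-1\}$, the statistic $n^{-m/2}(\mathsf{TP}_{q,n}-\mathbb E\mathsf{TP}_{q,n})$ converges in distribution to a centered normal random variable.*

For Poisson input and $q=0$, this is the known CLT for the minimal spanning tree [12]. Limiting variances are allowed to vanish, as they do for deterministic rules.

The restriction on the degree cannot be removed, even under much stronger assumptions.

**Theorem 2.4 (Failure in intermediate degrees).** *Let $m\ge3$ and $1\le q\le m-2$. There is a stabilizing rule with one slice, for which $R_z$ is constant, $X_z$ depends on $\omega_z$ only, and the factorial moment densities of each order are bounded, such that $n^{-m/2}\bar\beta_{q,n}$ is not tight in the Skorokhod space on $[0,1]^2$.*

## 3. Examples

*The trajectories of [4].* Let $\omega_z$ consist of the Poisson points in $Q(z)\times[0,1]$, and anchor each trajectory at the horizontal position of its generator. Let $r_z$ be the least integer at which conditions (S3) and (S3′) of [4] hold at $z$ relative to the whole slab. They imply that the trajectories generated over $Q(z)$ stay in the box of side $4r_z$ around $z$ and do not depend on the points outside it.

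Whether these conditions hold is decided inside that box, and exponential stabilization gives $r_z$ a stretched exponential tail. Hence we may take for $R_z$ the maximum of $4r_z$ and the number of Poisson points over $Q(z)$. The cloud of [4] equals $\mathcal X_{n-\sqrt n}(h)$ outside an event of superpolynomially small probability. Betti numbers are polynomially bounded in the number of points, so this event does not affect the centering. Thus Theorem 2.2 applies to every exponentially stabilizing model of [4], without their moment condition (M).

*Exact Voronoi centroids.* Let $\mathcal P$ be a homogeneous Poisson process in $\mathbb R^{m+1}$, and let $\omega_z$ be its part in $Q(z)\times\mathbb R$. For $h\in[0,1]$, let $X_z(h)$ consist of those centroids of Voronoi cell sections at height $h$ that lie in $Q(z)$. Each centroid is its own anchor.

Cut the box $W:=(z,0)+[-10mr,10mr]^{m+1}$ into cubes of side $r$, and take the least integer $r$ for which each cube meets $\mathcal P$. Every point of $W$ is then within $\varrho:=r\sqrt{m+1}$ of $\mathcal P\cap W$. So a cell meeting $Q(z)\times[0,1]$ has its nucleus within $\varrho$ of this set. By convexity, the cell lies within $\varrho$ of its nucleus, and it is therefore determined by $\mathcal P\cap W$. A centroid belongs to its cell, so $R_z:=\max\{10mr+1,|\mathcal P\cap W|\}$ satisfies (R1) and (R2). It has all moments because $r$ has an exponential tail.

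*The Poisson process.* A homogeneous Poisson process in $\mathbb R^m$ is trivially stabilizing. For $m=3$, we also obtain the functional CLT for the remaining Betti curve $r\mapsto\beta_1(r,r)$ on bounded intervals. Indeed, $\beta_1=\beta_0+\beta_2-\chi$ on the diagonal, and the normalized Euler characteristic $\chi$ converges to a continuous Gaussian process [15]. With Theorem 2.2, this gives tightness. The finite-dimensional distributions converge by [14].

## 4. Conclusion and perspective

For planar slices, cross-sectional tests can use the ordinary persistence diagram of the unperturbed data. In higher dimensions, the same is true for clusters and cavities, while stabilization alone is insufficient for the other degrees.

Three questions are not settled here. First, the process in Theorem 2.4 is covariant under lattice shifts only, and it is not Poisson. We do not decide whether the two-parameter functional CLT holds for Poisson input in intermediate degrees. Second, we do not treat longitudinal statistics of untruncated vines. Third, we do not prove positivity of the limiting variances in the examples.

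# Supplementary material

## A. Proof of Theorem 2.2

We fix a slice and $q\in\{0,m-1\}$ and drop them from the notation. We may assume $\mathbb P(X_0\ne\varnothing)>0$. Constants $c,C$ depend only on $m$ and the rule, and $C_p$ also depends on $p\ge2$. In particular, exponents denoted by $C$ do not depend on $p$. The window size $n$ and the integers $\ell$ below are assumed sufficiently large.

We first express $\beta$ as a component count. Put $f:=\operatorname{dist}(\cdot,\varphi)$ and define the *$t$-features* of $\varphi$ as follows.

- For $q=0$, they are the components of $O^t:=\{f\le d\}$.
- For $q=m-1$, they are the bounded components of $O^t:=\{f>b\}$ that contain a point with $f>d$, together with the singletons $\{v\}$ at local maxima of $f$ with $d<f(v)\le b$.

Then $\beta(t)$ is the number of $t$-features. This is clear for $q=0$. For $q=m-1$ and $b\le d$, it follows from Alexander duality. For $b>d$, we have $\beta(b,d)=\beta(b,b)+\#\{i:d<D_i\le b\}$. The number of deaths at $r$ is $\beta(r-\varepsilon,r-\varepsilon)-\beta(r-\varepsilon,r)$ for small $\varepsilon$. This equals the number of local maxima of value $r$, because the local maxima are Voronoi vertices, hence finitely many and strict.

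For $q=m-1$, all features lie in the convex hull of $\varphi$, since from any other point $f$ increases along a ray to infinity. In both degrees, the diagram has at most $|\varphi|^m$ points.

Next, we introduce truncations. The *size* of a feature is the number of closed cubes $\bar Q(z)$ that it meets. Let $\mathcal X_{n,\ell}\subseteq\mathcal X_n$ consist of the points produced by sites with $R_z\le\ell$. For $s\le\infty$, let $\beta^s_{n,\ell}(t)$ count the $(b\wedge\ell^2,d\wedge\ell^2)$-features of $\mathcal X_{n,\ell}$ of size at most $s$. Then
$$\beta^s_{n,\ell}(t)=\sum_z\xi^{\ell,s}_z(t),$$
where the *score* $\xi_z^{\ell,s}(t)$ is the sum of the reciprocal sizes of those counted features that meet $\bar Q(z)$. If $\ell^2\le n$, only $Cn^m$ sites can have a nonzero score.

The key estimate shows that large features fluctuate little, regardless of percolation.

**Proposition A.1 (Large features).** *For $\ell^2\le n$, $1\le s\le s'\le\infty$ and all $t$,*
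$$\|\bar\beta^{s'}_{n,\ell}(t)-\bar\beta^{s}_{n,\ell}(t)\|_p\le C_p\,n^{m/2}\,\ell^{C}s^{-1/4}.$$

Fix an integer $a\ge4$ so large that $\ell^Cs^{-1/4}\le\ell^{-4}$ for $s=\ell^a$. Put $\ell_k:=2^k$, $s_k:=2^{ak}$ and $\beta_{n,k}:=\beta^{s_k}_{n,\ell_k}$. Let $k_0$ be a large constant and $k_n$ the largest $k$ with $s_k\le n/4$.

**Proposition A.2 (Approximation).** *For $k_0\le k\le k_n$ and all $t$,*
$$\|\bar\beta_n(t)-\bar\beta_{n,k}(t)\|_p\le C_p\,n^{m/2}\,2^{-4k}.$$

For $t=(b,d)$ and $t'=(b',d')$, put $[t,t']:=(b\wedge b',b\vee b']\cup(d\wedge d',d\vee d']$.

**Proposition A.3 (Increments).** *There are $\alpha\in(0,1)$ and a measure $\mu$ on $[0,\infty)$ of mass at most $1$, both independent of $p$ and $n$, such that*
$$\|\bar\beta_n(t)-\bar\beta_n(t')\|_p\le C_p\,n^{m/2}\big(\mu([t,t'])+1/n\big)^\alpha .$$

The propositions are proved in Sections A.1 and A.2. They use the following lemma, whose proof is in Section C.

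**Lemma A.4 (Locality).** *For the features of $\mathcal X_{n,\ell}$ with parameters in $[0,\ell^2]^2$, and for $s<\infty$, the following hold.*

1. *At most $\ell^C$ features meet any cube. Changing one $\omega_y$ creates or destroys at most $\ell^C$ features.*
2. *The features of size at most $s$ that meet $\bar Q(z)$ can be found by reading adaptively at most $\ell^Cs$ variables $\omega_y$, all within distance $s+2\ell^2$ of $z$.*
3. *There is a set of at most $(\ell s)^C$ thresholds, determined by the $\omega_y$ within that distance, such that $\xi^{\ell,s}_z(t)=\xi^{\ell,s}_z(t')$ unless $[t,t']$ contains a threshold.*

*Proof of Theorem 2.2.* We begin with the finite-dimensional distributions. Fix $k$ and a finite linear combination of values of $\beta_{n,k}$, over parameters, slices and both degrees. By Lemma A.4, it is a sum of bounded scores with finite range of dependence. They agree with a stationary field apart from $O(n^{m-1})$ boundary sites, whose contribution has variance $O(n^{m-1})$. The CLT for finitely dependent fields [18] gives a normal limit. By Proposition A.2, the limiting standard deviations converge as $k\to\infty$, and the same combination of values of $n^{-m/2}\bar\beta_n$ is asymptotically normal.

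We turn to tightness. Let $\Gamma_j$ consist of $0$ and the finite quantiles $\inf\{r:\mu([0,r])\ge i2^{-j}\}$, $1\le i\le2^j$. These sets are nested. Let $\pi_jt$ be obtained by rounding both coordinates of $t$ down to $\Gamma_j$, so that $\mu([t,\pi_jt])\le2^{1-j}$. Put $J:=\lceil\log_2n\rceil$. For $j<J$, Proposition A.3 and a union bound in $L^p$ give
$$\mathbb E\sup_t|\bar\beta_n(\pi_{j+1}t)-\bar\beta_n(\pi_jt)|\le C_p\,n^{m/2}\,2^{2j/p-\alpha j}.$$

The expected number of points in the diagram is at most $n^C$. Hence we can enlarge $\Gamma_J$ to a set of at most $n^C$ points such that each open gap, including the unbounded one, contains in expectation at most one birth or death. Consider a cell $[\gamma,\gamma')\times[\delta,\delta')$ of the resulting grid. By monotonicity, on this cell $\beta_n$ lies between the one-sided limits $\beta_n(\gamma,\delta'-)$ and $\beta_n(\gamma'-,\delta)$. Their expectations differ by at most $2$. The map $\pi_J$ is constant on the cell, and Proposition A.3 extends to these limits by Fatou's lemma. Therefore,
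$$\mathbb E\sup_t|\bar\beta_n(t)-\bar\beta_n(\pi_Jt)|\le C_p\,n^{m/2-\alpha+C/p}+2.$$
Choosing $p$ large and summing, we arrive at
$$\limsup_{n\to\infty}\,n^{-m/2}\,\mathbb E\sup_t|\bar\beta_n(t)-\bar\beta_n(\pi_jt)|\le C2^{-\alpha j/2}.$$
Each $\pi_j$ takes finitely many values, so this is the finite-partition criterion for asymptotic tightness [21, Theorem 1.5.6]. Together with the finite-dimensional convergence, it proves the theorem [21, Theorem 1.5.4]. ∎

### A.1. Large features

Proposition A.1 follows from a general inequality for independent variables.

**Lemma A.5 (Exploration bound).** *Let $N=\xi_1+\dots+\xi_L$ be a function of finitely many independent variables that changes by at most $w$ when one variable is changed. Suppose that each $\xi_j$ takes values in $[0,v]$ and can be computed by reading at most $u$ variables, each chosen as a function of the values read before. Then*
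$$\log\mathbb Ee^{\lambda\bar N}\le\lambda^2Lvw\sqrt u/8\qquad\text{for all }\lambda\in\mathbb R.$$

*Proof.* Let $\nu$ be the probability measure with density proportional to $e^{\lambda N}$. Run the algorithm for $\xi_j$ under $\nu$. Given the values read so far, the next variable has a density $g$ with respect to its original law, and $\sup\log g-\inf\log g\le|\lambda|w$.

The relative entropy of such a law is $\int_0^1\theta\operatorname{Var}_\theta(\log g)\,\mathrm d\theta$, where $\operatorname{Var}_\theta$ refers to the tilt by $g^\theta$. It is thus at most $\lambda^2w^2/8$. By the chain rule, the law under $\nu$ of the whole sequence of values read has relative entropy at most $u\lambda^2w^2/8$ with respect to its law under $\mathbb P$. Pinsker's inequality gives
$$|\mathbb E_\nu\xi_j-\mathbb E\xi_j|\le v|\lambda|w\sqrt u/4.$$
Since $\frac{\mathrm d}{\mathrm d\lambda}\log\mathbb Ee^{\lambda\bar N}=\sum_j(\mathbb E_\nu\xi_j-\mathbb E\xi_j)$, integration concludes the proof. ∎

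*Proof of Proposition A.1.* First let $s'\le2s$, and let $N$ count the features with size in $(s,s']$. It is the sum of the $Cn^m$ variables $\xi_z^{\ell,s'}(t)-\xi_z^{\ell,s}(t)$. By Lemma A.4, Lemma A.5 applies with $v=\ell^C/s$, $w=\ell^C$ and $u=\ell^Cs$. Hence $\bar N$ is sub-Gaussian with variance parameter $n^m\ell^Cs^{-1/2}$, which gives the claim. For general $s'$, sum over dyadic ranges of sizes. ∎

### A.2. Approximation and increments

Suppose that $|\zeta_z|\le v$ and that $\zeta_z$ depends only on the input within distance $L\ge1$ of $z$. Splitting the sites into $(2L+1)^m$ classes of independent variables and applying Rosenthal's inequality gives
$$\Big\|\sum_z\bar\zeta_z\Big\|_p\le C_pL^mv\,(\Sigma^{1/2}+\Sigma^{1/p}),\qquad\Sigma:=\sum_z\mathbb P(\zeta_z\ne0).\tag{1}$$

For a box $W$, let $G_\ell(W)$ be the event that $R_y\le\ell$ for all sites $y\in W$, and that every lattice cube of side $\ell$ in $W$ contains a site with $X_y\ne\varnothing$. For some $r$, the event $\{X_y\ne\varnothing,R_y\le r\}$ has positive probability, and such events are independent at distances exceeding $2r$. Together with the moments of $R_y$, this yields
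$$\mathbb P(G_\ell(W)^c)\le C_\kappa|W|\,\ell^{-\kappa}\qquad\text{for every }\kappa>0.\tag{2}$$

**Lemma A.6.** *Let $\ell^4\le s\le n/4$. On $G_\ell(z+[-5s,5s]^m)$, we have $\xi_z^{\ell,s}=\xi_z^{2\ell,s}$, and both vanish for $d\ge\ell^2$.*

*Proof.* The clouds $\mathcal X_{n,\ell}$ and $\mathcal X_{n,2\ell}$ lie in $Q_{n+5\ell}$ and agree within distance $4s$ of $z$. For both, $f\le C\ell<\ell^2$ on $Q_{n+5\ell}\cap(z+[-4s,4s]^m)$.

For $q=m-1$, the features counted at $z$ lie in this region, so $f<\ell^2$ on them. Hence none is counted if $d\ge\ell^2$, and all values $b\ge\ell^2$ give the same features.

For $q=0$ and $d\ge\ell^2$, a counted feature would contain a point $x$ of the cloud within distance $s+1$ of $z$. It would then contain $Q_{n+5\ell}\cap(x+[-2s,2s]^m)$, so its size would exceed $s$.

In both cases, lowering the cut-off on $t$ from $4\ell^2$ to $\ell^2$ does not change the score. With equal cut-offs, the two scores agree because the clouds agree near $z$. ∎

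*Proof of Proposition A.2.* For $k<k_n$, write
$$\beta_{n,k+1}-\beta_{n,k}=\big(\beta^{s_{k+1}}_{n,2\ell_k}-\beta^{s_{k+1}}_{n,\ell_k}\big)+\big(\beta^{s_{k+1}}_{n,\ell_k}-\beta^{s_k}_{n,\ell_k}\big).$$
After centering, each bracket has $L^p$-norm at most $C_pn^{m/2}2^{-4k}$. For the second, this is Proposition A.1. For the first, apply (1) with $L=2s_{k+1}$ and $v=2^{Ck}$. By Lemma A.6 and (2), we have $\Sigma\le C_\kappa n^m2^{Ck-\kappa k}$, and we choose $\kappa$ large depending on $p$.

Finally, let $\ell:=\ell_{k_n}\ge cn^{1/a}$. Proposition A.1 gives the same bound, with $k=k_n$, for the centered difference $\bar\beta^\infty_{n,\ell}-\bar\beta_{n,k_n}$. On $G_\ell(Q_{2n})$, we have $\mathcal X_{n,\ell}=\mathcal X_n$, and $f<\ell^2$ on the convex hull of this cloud. Hence $\beta_n=\beta^\infty_{n,\ell}$ on this event. Both are at most $|\mathcal X_n|^m$, so (2) and the Cauchy–Schwarz inequality give $\|\beta_n(t)-\beta^\infty_{n,\ell}(t)\|_p\le C_p$. Summing the bounds proves the claim. ∎

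*Proof of Proposition A.3.* Consider the scores with parameters $(\ell_k,s_k)$ for the stationary cloud, obtained by retaining all anchors. Let $\mu_k$ be the intensity measure of their thresholds at $z=0$. By Lemma A.4, its mass is at most $2^{C_0k}$ for some $C_0$. Put $\mu:=\sum_{k\ge k_0}2^{-(C_0+1)k}\mu_k$ and $\varepsilon:=\mu([t,t'])+1/n$.

Apply (1) to $\zeta_z:=\xi_z^{\ell_k,s_k}(t)-\xi_z^{\ell_k,s_k}(t')$. Apart from $Cs_kn^{m-1}$ boundary sites, the scores vanish or equal their stationary versions. Hence $\Sigma\le2^{Ck}n^m\varepsilon$. As $n^m\varepsilon\ge1$, Proposition A.2 yields
$$\|\bar\beta_n(t)-\bar\beta_n(t')\|_p\le C_pn^{m/2}\big(2^{-4k}+2^{C_1k}\varepsilon^{1/2}\big),\qquad k_0\le k\le k_n,$$
with $C_1$ independent of $p$. Take $\alpha:=\min\{\frac1{2C_1+2},\frac1{2a}\}$ and $k:=\max\{k_0,\lceil\alpha\log_2(1/\varepsilon)\rceil\}$, which is at most $k_n$. ∎

*Proof of Corollary 2.3.* In one slice, the total persistence is $\int_0^\infty(\beta_n(r,r)-\iota)\,\mathrm dr$, where $\iota:=\mathbb 1\{q=0,\ \mathcal X_n\ne\varnothing\}$. By (2), the variance of $\iota$ decays superpolynomially.

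Let $\ell_k^2\le r<\ell_{k+1}^2$ with $k_0\le k<k_n$. Lemma A.6, (1) and (2) bound $\|\bar\beta_{n,k}(r,r)\|_2$ by $Cn^{m/2}2^{-4k}$. Thus $\|\bar\beta_n(r,r)\|_2\le Cn^{m/2}r^{-2}$ by Proposition A.2. The integral over $r\ge\ell_{k_n}^2$ vanishes on $G_{\ell_{k_n}}(Q_{2n})$ and is at most $|\mathcal X_n|^m\operatorname{diam}\mathcal X_n$. So its $L^2$-norm is bounded.

Consequently, after centering and scaling, the integral over $r>\tau$ has $L^2$-norm at most $C/\tau+o(1)$. The integrals over $[0,\tau]$ are jointly asymptotically normal by Theorem 2.2. Letting $\tau\to\infty$ concludes the proof. ∎

## B. Proof of Theorem 2.4

We first define a random linear system. Fix a large integer $K$. In this section, $c$ and $C$ do not depend on $K$.

A *configuration* $\sigma$ assigns a vector $\sigma_e\in\mathbb F_2^K$ to each nearest-neighbor edge of $\mathbb Z^m$. We collect the values on the $2m$ edges at a site $x$ in $\sigma_x\in\mathbb F_2^{2mK}$. Each site carries a uniformly random invertible matrix $g_x$ of order $2mK$ over $\mathbb F_2$, and two uniform variables $u_{x,1},u_{x,2}\in[0,1]$, all independent. The *switch* $(x,i)$ is *on* at time $\theta$ if $u_{x,i}\le\theta$.

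Let $V_x=V_x(\theta)$ be the common kernel of the first $mK+1$ rows of $g_x$, where row $i\in\{1,2\}$ is dropped if the switch $(x,i)$ is on. Then $\dim V_x=mK+w_x$, where $w_x+1$ is the number of switches that are on at $x$. Given $w_x$, the subspace $V_x$ is uniform. In particular,
$$V_x(\theta)^\perp\ \text{has the law of}\ V_x(1-\theta).\tag{3}$$

For finite $A\subset\mathbb Z^m$, let $\partial A$ be its edge boundary. Let $Z_A^*(V)$ be the space of configurations supported on edges with an endpoint in $A$ that satisfy $\sigma_x\in V_x$ for all $x\in A$. Let $Z_A(V)$ be the subspace of those that vanish on $\partial A$. We denote the dimensions by $N_A^*(V)$ and $N_A(V)$. Clearly, $0\le N^*_A-N_A\le K|\partial A|$.

For odd $n$, put $\Lambda:=Q_n\cap\mathbb Z^m$ and $N(\theta):=N_\Lambda(V(\theta))$. Let $I(\theta)$ be the number of switches in $\Lambda$ that are on. The theorem rests on two propositions, proved in Sections B.1 and B.2.

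**Proposition B.1 (Peierls bound).** *If $K$ is large, then for all $n$ and $x\in\Lambda$,*
$$\mathbb P\big(\sigma_x\ne0\text{ for some }\sigma\in Z_\Lambda(V(\tfrac12))\big)\le\tfrac1{32}.$$

**Proposition B.2 (Realization).** *There are a rule with the regularity stated in Theorem 2.4, numbers $0<b_1<b_2<d_0<1$, constants $c_n$, and a continuous distribution function $F$ with $F(b_1)=0$ and $F(b_2)=1$, such that, on a common probability space with the linear system, almost surely*
$$\beta_{q,n}(b,d_0)=c_n+I(F(b))-N(F(b))\qquad\text{for odd $n$ and }b\in[b_1,b_2].$$

We also need two lemmas.

**Lemma B.3 (Duality).** $N_A^*(V)=\sum_{x\in A}w_x+\frac K2|\partial A|+N_A(V^\perp)$.

*Proof.* Let $E$ be the set of edges with both endpoints in $A$. Map $\bigoplus_{x\in A}V_x$ to $(\mathbb F_2^K)^E$ by adding, on each edge, the values proposed by its two endpoints. The kernel is isomorphic to $Z_A^*(V)$, and the annihilator of the image is $Z_A(V^\perp)$. The claim follows from the rank formula and $2m|A|=2|E|+|\partial A|$. ∎

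**Lemma B.4 (Concentration).** *Fix $\theta$ and a finite set $D$ of sites. Given $(V_x)_{x\notin D}$, the variable $N(\theta)$ is sub-Gaussian around its conditional mean with variance parameter $C|D|$.*

*Proof.* Fix all subspaces except $V_x$. Let $L$ be the space of values $\sigma_x$ of configurations that vanish off the edges inside $\Lambda$ and satisfy all the other constraints. Then $N$ is a constant plus $\dim(L\cap V_x)$.

Given $w_x$, put $k:=\dim L+w_x-mK$, so that $\dim(L\cap V_x)\ge k_+$. The expected number of linearly independent ordered $i$-tuples in $L\cap V_x$ is at most $2^{ik}$. An $i$-dimensional space contains at least $2^{i^2}/4$ such tuples. Hence
$$\mathbb P\big(\dim(L\cap V_x)\ge k_++j\mid w_x\big)\le4\cdot2^{-j^2}.$$
Since $|w_x|\le1$, the dependence of $N$ on $V_x$ is sub-Gaussian with an absolute constant. By Jensen's inequality, the same holds conditionally for the martingale increments obtained by revealing $V_x$, $x\in D$, one at a time. ∎

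*Proof of Theorem 2.4.* The function $\psi(\theta):=\mathbb EN(\theta)$ is a polynomial. Its derivative is the sum, over the $2n^m$ switches, of the expected gain in $N$ from turning that switch on. The gain is at most $1$, and it vanishes unless there is afterwards a solution with $\sigma_x\ne0$. The spaces $V_x(\theta)$ increase in $\theta$, so Proposition B.1 gives
$$\psi'(\theta)\le\frac{2n^m}{32\,\theta}\le\frac{n^m}4\qquad\text{for }\tfrac14\le\theta\le\tfrac12.$$
By Lemma B.3 and (3),
$$|\psi(\theta)-\psi(1-\theta)-(2\theta-1)n^m|\le mKn^{m-1}.$$
With $\delta:=n^{-1/2}$, these bounds imply $\psi(\frac12+\delta)-\psi(\frac12)\ge\frac74\delta n^m-mKn^{m-1}$. Hence, for large $n$, there is $\theta_n\in(\frac12,\frac12+\delta)$ with $\psi'(\theta_n)\ge\frac32n^m$.

Now $\operatorname{Cov}(N(\theta),I(\theta))=\theta(1-\theta)\psi'(\theta)$. Moreover, $\|\bar I(\theta_n)-\bar I(\frac12)\|_2=o(n^{m/2})$, and $\|\bar N(\theta)\|_4\le Cn^{m/2}$ by Lemma B.4. Therefore,
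$$\operatorname{Cov}\big(N(\theta_n)-N(\tfrac12),\,I(\tfrac12)\big)\ge\big(\tfrac38-\tfrac1{16}-o(1)\big)n^m.$$
Since $\operatorname{Var}I(\frac12)=n^m/2$, the variable $n^{-m/2}(\bar N(\theta_n)-\bar N(\frac12))$ is bounded away from $0$ in $L^2$. It is bounded in $L^4$, so it does not tend to $0$ in probability.

Put $b_*:=\max\{b:F(b)=\frac12\}$ and choose $b_n'$ with $F(b_n')=\theta_n$. Then $b_n'\to b_*$. By Proposition B.2,
$$n^{-m/2}\big(\bar\beta_{q,n}(b_n',d_0)-\bar\beta_{q,n}(b_*,d_0)\big)\not\to0\quad\text{in probability}.\tag{4}$$

Suppose that the processes were tight. Then for each $\varepsilon>0$ there would be $\delta'>0$ such that, with probability at least $1-\varepsilon$, the path oscillates by at most $\varepsilon$ on the cells of some grid with spacings at least $\delta'$; see [2]. For large $n$, the segment from $(b_*,d_0)$ to $(b_n',d_0)$ meets at most two cells. Along it, the jumps are at most $n^{-m/2}$, because the switches turn on one at a time. So the increment in (4) would be at most $2\varepsilon+n^{-m/2}$ with probability at least $1-\varepsilon$, a contradiction. ∎

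### B.1. Peierls bound

Let $\mathcal A$ be the family of finite sets $A\ni0$ such that $A$ and $\mathbb Z^m\setminus A$ are connected. The following estimate is due to [7]; see also [6]. We reprove it in Section C. It is the step of the Peierls argument that requires $m\ge3$.

**Lemma B.5 (Coarse graining).** *At most $C^j$ sets $A\in\mathcal A$ have $|\partial A|=j$. Suppose that $\Delta_\varnothing=0$ and that $\mathbb P(|\Delta_A-\Delta_{A'}|>y)\le2\exp(-cy^2/|A\triangle A'|)$ for all finite $A\neq A'$ and $y>0$. Then*
$$\mathbb P(\Delta_A>u|\partial A|\text{ for some }A\in\mathcal A)\le\epsilon(u),$$
*where $\epsilon$ depends only on $m$ and $c$, and $\epsilon(u)\to0$ as $u\to\infty$.*

*Proof of Proposition B.1.* Let $\theta=\frac12$ and translate so that $x=0$. Let $V^A$ arise from $V$ by replacing $V_y$ with $V_y^\perp$ for $y\in A$, and put
$$\Delta_A:=\sum_{y\in A}w_y+N_\Lambda(V^A)-N_\Lambda(V).$$
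By (3), both $V^A$ and $V^{A'}$ have the law of $V$, and they agree off $A\triangle A'$. Given these common coordinates, $N_\Lambda(V^A)$ and $N_\Lambda(V^{A'})$ thus have the same mean. By Lemma B.4, the hypothesis of Lemma B.5 holds with $c$ independent of $K$ and $\Lambda$.

Given $V$, choose $\sigma$ uniformly in $Z_\Lambda(V)$. If some solution is nonzero at $0$, then $\sigma_0\ne0$ with probability at least $\frac12$. In that case, take the component of $0$ in $\{y:\sigma_y\ne0\}$ and fill its holes. This gives $A\in\mathcal A$ with $A\subseteq\Lambda$. Let $L$ be the set of sites of $A$ with a neighbor outside $A$, and put $A^\circ:=A\setminus L$. Then the event
$$\mathcal E_A:=\{\sigma_e=0\text{ for all }e\in\partial A,\ \ \sigma_y\ne0\text{ for all }y\in L\}$$
occurs. The number of solutions in $\mathcal E_A$ is $\mathcal W_A2^{N_{\Lambda\setminus A}(V)}$, where $\mathcal W_A$ counts the elements of $Z_A(V)$ that are nonzero at every site of $L$.

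Condition on all $w_y$ and on $(V_y)_{y\in A^\circ}$. A candidate for $\mathcal W_A$ is specified by an element of $Z^*_{A^\circ}(V)$ and by its values on the $e(L)$ edges inside $L$. A fixed nonzero vector lies in $V_y$ with probability at most $2^{w_y-mK}$, independently for $y\in L$. Since $2m|L|=2e(L)+|\partial A^\circ|+|\partial A|$, Lemma B.3 bounds the binary logarithm of the conditional mean of $\mathcal W_A$ by
$$N^*_{A^\circ}(V)+Ke(L)+\sum_{y\in L}(w_y-mK)=\sum_{y\in A}w_y+N_{A^\circ}(V^\perp)-\tfrac K2|\partial A|=:\Theta_A.$$
Thus $\Psi_A:=\mathcal W_A2^{-\Theta_A}$ has mean at most $1$. Extending solutions by zero shows that $N_{A^\circ}(V^\perp)+N_{\Lambda\setminus A}(V)\le N_\Lambda(V^A)$. Hence
$$\mathbb P(\mathcal E_A\mid V)=\Psi_A\,2^{\Theta_A+N_{\Lambda\setminus A}(V)-N_\Lambda(V)}\le\Psi_A\,2^{\Delta_A-K|\partial A|/2}.$$
Outside an event of probability $\epsilon(K/4)$, all $A\in\mathcal A$ satisfy $\Delta_A\le K|\partial A|/4$. So the probability in the proposition is at most
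$$\epsilon(K/4)+2\sum_{j\ge1}C^j2^{-Kj/4},$$
which tends to $0$ as $K\to\infty$. ∎

### B.2. Realization

*Proof of Proposition B.2.* We represent the unknowns by spheres that are covered by $U_b$, and the equations by manifolds that $U_{d_0}$ avoids.

*Manifolds.* For each edge, choose $K$ small round $q$-spheres, the *edge spheres*. They are centered on the common face of the two adjacent cubes, and each lies in a $(q+1)$-plane containing the direction of the edge. In the interior of each cube, choose two congruent round $q$-spheres, the *switch spheres*. All spheres are disjoint and are chosen periodically.

For $i\le mK+1$, choose a connected closed smooth $(m-1-q)$-manifold $Y_{x,i}$ in the interior of $Q(x)$ with the following linking numbers modulo $2$:

- its linking numbers with the $2mK$ edge spheres meeting $Q(x)$ form row $i$ of $g_x$;
- it links the switch sphere $(x,i')$ exactly when $i=i'$.

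To construct it, take a small meridian of each sphere to be linked, and join the meridians by thin tubes. All the manifolds involved have positive dimension and codimension at least $2$, so they can be kept pairwise disjoint. We fix one choice for each of the finitely many values of $g_x$.

Put $Y:=\bigcup_{x\in\Lambda,i}Y_{x,i}$. By Alexander duality, linking numbers identify $H_q(\mathbb R^m\setminus Y)$ with the $\mathbb F_2$-vector space indexed by the components of $Y$.

*Points.* Choose $d_0<1$ so small that the $10d_0$-neighborhoods of all these manifolds are disjoint tubular neighborhoods, and such that those of the $Y_{x,i}$ and of the switch spheres stay inside their cubes. Put $\eta:=d_0/(100m)$, $b_1:=\eta/4$ and $b_2:=2\eta$. The site $x$ produces the following points, all with anchor $x$:

- a finite $\eta/10$-dense subset of the half of each edge sphere that lies in $Q(x)$;
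- a maximal $\eta$-separated subset of each switch sphere, chosen congruently for the two spheres;
- *filler points*, forming a maximal $10\eta$-separated subset of those points of $Q(x)$ that are at least $10\eta$ from the spheres and from the boundary of the cube, and at least $2d_0$ from the $Y_{x,i}$.

Each point is then displaced by an independent uniform vector in the ball of radius $\eta/10$. The sets $X_x$ are independent and have boundedly many points. Given the matrices, the points are independent with bounded densities. So the rule has the required regularity.

*The set $U_b$.* Let $b\in[b_1,b_2]$. Then $U_b$ is the disjoint union of the balls around filler points, which do not contribute to $H_q$, and a set $U_b'$ contained in the $3\eta$-neighborhoods of the spheres. Each such neighborhood has $H_q=\mathbb F_2$. Consider the map to this group from the part of $U_b'$ inside the neighborhood.

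- For an edge with both endpoints in $\Lambda$, the sphere is covered, so the map is onto.
- For an edge in $\partial\Lambda$, the set $U_b'$ misses the normal disk at the outer pole. The rest of the neighborhood is contractible, so the map is zero.
- For a switch sphere, the map is zero at $b_1$, where the balls are disjoint, and onto at $b_2$. Let $T_{x,i}$ be the radius from which on it is onto.

The $T_{x,i}$ are iid and independent of the matrices. Each is the radius of the smallest ball enclosing some set of at least two of the points, since the Čech complex changes only at such radii. That radius is positively homogeneous in the points, which have a joint density, so it has no atoms. Thus the distribution function $F$ of $T_{x,i}$ is continuous. We put $u_{x,i}:=F(T_{x,i})$.

It follows that the image of $H_q(U_b')$ in $H_q(\mathbb R^m\setminus Y)$ is spanned by the spheres of the edges inside $\Lambda$ and by the switch spheres that are on at time $F(b)$. Their linking matrix has $c_n+I(F(b))$ columns, with $c_n$ deterministic. The column of a switch has a single nonzero entry, so it frees the corresponding equation. The kernel is therefore isomorphic to $Z_\Lambda(V(F(b)))$, and the image has dimension $c_n+I(F(b))-N(F(b))$.

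*The set $U_{d_0}$.* Let $\Omega$ be the closed $3\eta$-neighborhood of $Q_n$ with the open $3d_0$-neighborhood of $Y$ removed. We claim that
$$U_b'\subseteq\Omega\subseteq U_{d_0}\subseteq\mathbb R^m\setminus Y.$$
The first and last inclusions are immediate. A point of $\Omega$ is within $13m\eta$ of a point $y$ that lies in a cube of $\Lambda$, at least $10\eta$ from its boundary. This $y$ is at least $2d_0$ from $Y$. Either $y$ is closer than $10\eta$ to a sphere, or it is within $10\eta$ of an undisplaced filler point. In both cases, it is within $12\eta$ of the cloud. As $13m\eta+12\eta<d_0$, the claim follows.

Finally, $\mathbb R^m\setminus Y$ deformation retracts onto $\Omega$. Hence the maps from $H_q(U_b')$ to $H_q(\Omega)$ and to $H_q(\mathbb R^m\setminus Y)$ have equal rank. By the inclusions, $\beta_{q,n}(b,d_0)$ lies between these two ranks. ∎

## C. Auxiliary results

*Proof of Lemma A.4.* Let $\varphi_z$ be the set of points of the cloud within distance $\ell^2+1$ of $\bar Q(z)$. It has at most $\ell^C$ points and is determined by the input within distance $2\ell^2$ of $z$. It determines $\hat f:=\min\{f,\ell^2+\frac12\}$ in a neighborhood of the cube.

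We define at most $\ell^C$ *seeds* in $\bar Q(z)$, independent of $t$, such that every component of $O^t\cap\bar Q(z)$ contains one.

For $q=0$, the seeds are the points of the cube nearest to the elements of $\varphi_z$. A ball that meets the cube contains the corresponding seed, and its intersection with the cube is convex.

For $q=m-1$, the seeds are the vertices of the polytopes into which the Voronoi diagram of $\varphi_z$ cuts the cube. If $\varphi_z=\varnothing$, we take the corners of the cube. On each polytope, the distance to $\varphi_z$ is convex. Moving repeatedly along a line to a lower-dimensional face, we can join any point to a vertex without decreasing $\hat f$. Thus the maximum of $\hat f$ on each component of $O^t\cap\bar Q(z)$ is attained at a seed. By strict convexity of the squared distance, every local maximum of $f$ in the cube with value at most $\ell^2$ is a seed.

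*Part 1.* Features are disjoint, and each feature meeting the cube contains a seed. This gives the first bound. Changing $\omega_y$ changes $\hat f$ only within distance $2\ell^2$ of $y$. Features whose closure avoids this box are unaffected, which gives the second bound.

*Part 2.* Singleton features are found from $\varphi_z$. For each seed in $O^t$, start with the cube $\bar Q(z)$ and consider the component of the seed in the part of $O^t$ lying in the cubes examined so far. If it meets an unexamined closed cube, examine that cube as well. If it does not, it is a full component of $O^t$, and we know its size and whether it is a feature. We abandon the seed once more than $s$ cubes have been met. Each cube costs at most $\ell^C$ variables.

*Part 3.* Let $W$ be the union of the closed cubes within distance $s$ of $z$. A component of $O^t\cap W$ that meets $\bar Q(z)$ and has size at most $s$ is a component of $O^t$. It meets a given cube exactly when it contains a seed of that cube. For $q=m-1$, it contains a point with $f>d$ exactly when it contains such a seed.

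Hence, given the cloud, the score is determined by the following statements about seeds $v,v'$ of the cubes in $W$: that $v$ and $v'$ are connected in $O^t\cap W$, that $\hat f(v)>b$, and that $\hat f(v)>d$. There are at most $(\ell s)^C$ such statements. Each depends on one coordinate of $t$, monotonically and right-continuously, and so contributes at most one threshold. ∎

*Proof of Lemma B.5.* Let $A\in\mathcal A$ with $|\partial A|=j$. Let $A_k$ be the union of the dyadic cubes of side $2^k$ that have at least half of their sites in $A$, so that $A_0=A$.

Let $W$ be one such cube or the union of two adjacent ones. By the isoperimetric inequality in a box, $\min\{|W\cap A|,|W\setminus A|\}$ is at most $C2^k$ times the number of edges of $\partial A$ inside $W$. It follows that $|A\triangle A_k|\le C2^kj$. It also follows that the two cubes at each boundary face of $A_k$ contain at least $c2^{k(m-1)}$ edges of $\partial A$. So $A_k$ has at most $Cj2^{-k(m-1)}$ boundary faces. In particular, $A_k=\varnothing$ unless $2^{k(m-1)}\le Cj$.

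For such $k$, we count the possible sets $A_k$. Put $r:=\lceil Cj2^{-k(m-1)}\rceil$. The set $\partial A$ is connected when edges of a common unit square are regarded as adjacent [20]. Hence it is traversed by a walk with at most $2j$ bounded steps, starting within distance $Cj$ of the origin. Mark every $2^{k(m-1)}$-th position of the walk. There are at most $(Cj)^m2^{C(k+1)r}$ possible sequences of marks.

Each boundary face of $A_k$ lies within distance $C2^{k(m-1)}$ of a mark. So the at most $r$ faces are chosen among $r2^{C(k+1)}$ candidates, and they determine $A_k$. Since $j\le r2^{k(m-1)}$, the number of possible sets $A_k$ is at most
$$\exp\big(C(k+1)\,j\,2^{-k(m-1)}\big).$$
The case $k=0$ proves the first assertion.

If $\Delta_A>uj$, then $|\Delta_{A_k}-\Delta_{A_{k+1}}|>uj/(2(k+1)^2)$ for some $k$ with $2^{k(m-1)}\le Cj$. For fixed $j$ and $k$, a union bound over the possible pairs $(A_k,A_{k+1})$ bounds the probability of this by
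$$2\exp\big(C(k+1)j2^{-k(m-1)}-cu^2j2^{-k}(k+1)^{-4}\big).$$
Because $m\ge3$, the negative term dominates uniformly in $k$ once $u$ is large, and $2^k\le C\sqrt j$. The bound is therefore at most $2\exp(-cu^2j^{1/3})$. Summing over the $O(1+\log j)$ values of $k$ and over $j\ge1$ completes the proof. ∎
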